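\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remarks}
\newtheorem{rema}[equation]{Remark}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\row}{{\rm row}}

\begin{document}

\title[Hecke insertion is P-complete]{Hecke Insertion and $K$-Theoretic Jeu de Taquin Are P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hecke insertion is the $K$-theoretic analog of Schensted insertion. The first row and column of the shape it produces measure longest monotone subsequences, but no analog of Greene's theorem is known for the whole shape. We show that the insertion of a single increasing word into an increasing tableau can evaluate an arbitrary Boolean circuit. Hence the computation of the shape, and even of its number of boxes, is $\cP$-complete; this holds already for words in which no letter occurs more than twice. It follows that there is no efficient formula of Greene's type, in terms of determinants or optimal families of paths, unless every polynomial time computation can be parallelized. By contrast, any fixed row has a description by flagged increasing subsequences, which can be evaluated in nondeterministic logarithmic space. We also deduce that $K$-theoretic jeu de taquin and iterated $K$-promotion are $\cP$-complete.
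\end{abstract}

\maketitle

\section{Introduction}

Increasing tableaux play a role in the $K$-theory of Grassmannians which is similar to the role of standard Young tableaux in cohomology. The corresponding insertion algorithm, called {\em Hecke insertion}, was defined by Buch, Kresch, Shimozono, Tamvakis, and Yong \cite{bksty}; it extends the algorithms of Schensted and of Edelman and Greene \cite{eg}. The corresponding jeu de taquin is due to Thomas and Yong \cite{ty09,ty11}. Much of the classical theory now has a $K$-theoretic version, including Knuth equivalence \cite{bs,gaetz}, growth diagrams \cite{pp}, and promotion \cite{dps,pech}. A notable exception is Greene's theorem, which describes the shape of the insertion tableau without reference to the insertion. In this paper we address the problem of extending this theorem to Hecke insertion.

Let us first recall the classical situation; we refer to \cite{ful} for details. If $\lambda$ is the shape of the Schensted tableau of a word, then $\lambda_1+\ldots+\lambda_k$ is the largest size of a union of $k$ weakly increasing subsequences \cite{greene}. Equivalently, it is the maximum weight of a family of $k$ nonintersecting lattice paths with prescribed endpoints, and therefore the degree of a $k\times k$ determinant of path generating polynomials (see \cite{ny}). One consequence is computational. Although Schensted's algorithm is sequential, its result can be found in $\NC$, that is, by uniform circuits of polynomial size and polylogarithmic depth.

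Now let $\lambda(w)$ be the shape obtained from a word $w$ by Hecke insertion. Thomas and Yong \cite{ty11} proved that its first row and column have the lengths of the longest strictly increasing and strictly decreasing subsequences of $w$. This result underlies their study of random words, as well as the work on fillings of polyominoes in \cite{gp}. Its obvious extension to two rows is false (see Example \ref{ex}). To our knowledge, no nonrecursive description of the whole shape has been found, and no general obstruction to one was known.

We prove that there is such an obstruction. Our main result (Theorem \ref{main}) states that {\em it is $\cP$-complete to decide whether the number of boxes of $\lambda(w)$ equals the length of $w$}, and likewise to decide whether $\lambda_1(w)+\ldots+\lambda_k(w)\ge l$. Recall that a problem is $\cP$-complete if it is solvable in polynomial time, and every problem solvable in polynomial time reduces to it in logarithmic space; see \cite{ghr} for this notion and for the classes $\NL$, $\NC$, and $\RNC$ (randomized $\NC$). The result holds even if no letter occurs more than twice. This is best possible unless $\cP=\NC$, since Hecke and Schensted insertion agree on words without repeated letters.

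The completeness theorem is unconditional. The resulting negative answer to the problem above (Corollary \ref{nogreene}) depends on the usual conjecture that not every problem in $\cP$ has a fast parallel algorithm, deterministic or randomized.

In Section 2 we show what survives of Greene's theorem, namely a description of each row in terms of the history of the previous one. In Section 3 we reduce the evaluation of circuits to three operations on adjacent bits. The main construction is in Section 4, where each of these operations is realized by four rows of a tableau. The rows are assembled in Section 5, and the applications to jeu de taquin and promotion are given in Section 6.

\section{Hecke Insertion}

We start with the definition of the algorithm, in its row version. We use the English convention for diagrams. An {\em increasing tableau} is a filling of a (possibly skew) Young diagram with positive integers which strictly increase along rows and down columns. In order to insert a letter into an increasing tableau of straight shape, we insert it into the first row. A letter $x$ is inserted into a (possibly empty) row as follows.
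\begin{enumerate}
\item If no entry of the row is greater than $x$, then we append $x$ to the row, provided that the result is an increasing tableau. In either case, we stop.
\item Otherwise, let $y$ be the smallest entry greater than $x$. We replace $y$ by $x$, provided that the result is an increasing tableau. In either case, we insert $y$ into the next row.
\end{enumerate}
We write $T\leftarrow u$ for the result of inserting the letters of a word $u$ into $T$, from left to right. We let $P(w):=\emptyset\leftarrow w$, and we denote its shape by $\lambda(w)$. The number of boxes of a shape or tableau is denoted by $|\cdot|$.

Let $\row(T)$ be the word obtained by reading the rows of $T$ from left to right, starting with the bottom one. We have
\begin{equation}\label{rowword}
P(\row(T))=T\,;
\end{equation}
indeed, the $j$th letter of each row simply pushes the $j$th column down by one box.

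\begin{exa}\label{ex}
Let $w=13422$. The last three tableaux in its insertion are
\[
\begin{array}{ccc}1&3&4\\ &&\end{array}\qquad\qquad
\begin{array}{ccc}1&2&4\\3&&\end{array}\qquad\qquad
\begin{array}{ccc}1&2&4\\3&4&\end{array}
\]
In the last step, the first row passes on the letter $4$ without being changed. Thus $\lambda(w)=(3,2)$, although $w$ is not a union of two strictly increasing subsequences.
\end{exa}

Fix a word $w$ of length $n$ and a row index $i$. Let $x_t$ be the letter which enters row $i$ during the insertion of $w_t$, if there is one. We define its {\em flag} $c_t$ to be the number of entries smaller than $x_t$ in row $i-1$ of $P(w_1\ldots w_t)$; for $i=1$, we let $c_t:=n$. We call $x_{t_1},\ldots,x_{t_j}$ a {\em flagged increasing subsequence} if
\[t_1<\ldots<t_j\,,\qquad x_{t_1}<\ldots<x_{t_j}\,,\qquad c_{t_a}\ge a\;\mbox{ for }a=1,\ldots,j\,.\]
For $i=1$, the next result is the description of the first row in \cite{ty11}, and the proof is the usual one.

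\begin{prop}\label{flagged}
The entry in box $(i,j)$ of $P(w)$ is the smallest last letter of a flagged increasing subsequence of length $j$, and the box is absent if there is no such subsequence. In particular, $\lambda_i(w)$ is the largest length of a flagged increasing subsequence.
\end{prop}
\begin{proof}
Let $r_1<r_2<\ldots$ be the entries of row $i$ before $x_t$ enters it. We set $r_0:=-\infty$, and $r_j:=\infty$ for the absent boxes. By the definition of the algorithm, $x_t$ is placed in column $j$ precisely when $r_{j-1}<x_t<r_j$ and $j\le c_t$. In other words, $r_j$ becomes $\min(r_j,x_t)$ if $r_{j-1}<x_t$ and $j\le c_t$, and is unchanged otherwise. The smallest last letters of flagged increasing subsequences satisfy the same recursion in $t$.
\end{proof}

\begin{cor}\label{fixed}
For each fixed $k$, the problem of deciding whether $\lambda_k(w)\ge l$ is in $\NL$, and hence in $\NC$.
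\end{cor}
\begin{proof}
Assume that we know the letters entering row $i$ and their flags. The flagged increasing subsequences are paths in an acyclic graph on the pairs $(t,a)$. Hence, by Proposition \ref{flagged}, row $i$ of all the tableaux $P(w_1\ldots w_t)$ can be computed in logarithmic space with an oracle for reachability. These rows determine, in logarithmic space, the letters entering row $i+1$ and their flags. We compose $k$ such computations. A bounded number of compositions stays within $\NL$, because this class is closed under complementation \cite{imm,sze}.
\end{proof}

The above description uses one round of recursion for each row. The next three sections show that the recursion cannot be removed, unless $\cP=\NC$.

\section{Programs on Adjacent Bits}

In this section we put the circuit value problem in a form suited to insertion, in which information travels only from left to right. Consider a string of bits $b=(b_1,\ldots,b_m)$, and the following {\em instructions}:
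\begin{align*}
Z_j&:\quad b_j\mapsto 0\,,\\
O_j&:\quad (b_j,b_{j+1})\mapsto(b_j,\;b_j\vee b_{j+1})\,,\\
N_j&:\quad (b_j,b_{j+1})\mapsto(1,\;(\neg b_j)\vee b_{j+1})\,.
\end{align*}
The bits which are not displayed are unchanged. A {\em program} $\Pi$ is a finite sequence of instructions, and $\Pi(b)$ denotes the string it produces from $b$. The proof below uses the classical simulation of a crossing of wires by a planar circuit \cite{gold,mccoll}.

\begin{lem}\label{prog}
Given $m$ (in unary) and a program $\Pi$ on $m$ bits, it is $\cP$-hard to decide whether the last bit of $\Pi(0,\ldots,0)$ is $1$.
\end{lem}
\begin{proof}
Write $x\downarrow y:=\neg(x\vee y)$. We reduce from the following form of the circuit value problem, which is $\cP$-complete \cite{ghr,lad}. We are given indices $\alpha(i),\beta(i)<i$ for $i=2,\ldots,n$; we let $g_1:=0$ and $g_i:=g_{\alpha(i)}\downarrow g_{\beta(i)}$, and we ask whether $g_n=1$.

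Let $C_j$ stand for $Z_{j+1}$ followed by $O_j$; this copies $b_j$ to position $j+1$. We store a list $(a_1,\ldots,a_l)$ in consecutive positions $p+1,\ldots,p+l$, and we ignore the other bits. Three operations on lists can be performed.
\begin{enumerate}
\item {\em Duplicate $a_i$.} Apply $C_{p+l},C_{p+l-1},\ldots,C_{p+i}$, in this order.
\item {\em Delete $a_i$.} Apply $C_{p+i-1},C_{p+i-2},\ldots,C_{p+1}$, and increase $p$ by $1$.
\item {\em Replace adjacent entries $x,y$ by $x\downarrow y$.} Turn them into $x,\,x\vee y$ by an instruction $O_j$. Delete $x$, and duplicate $x\vee y$. If the two copies are now in positions $h$ and $h+1$, apply $Z_{h+1}$ and then $N_h$. This gives $1,\,x\downarrow y$, and we delete the $1$.
\end{enumerate}
Let $z:=x\downarrow y$. Operations (1) and (3) allow us to transform two adjacent entries as follows:
\[(x,y)\to(x,x,y,y)\to(x,z,y)\to(x,z,z,y)\to(x\downarrow z,\,z\downarrow y)\to(e)\,.\]
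Here $e=1$ if and only if $x=y$. By using this sequence three times, we can exchange two adjacent entries:
\[(x,y)\to(x,x,y,y)\to(x,e,y)\to(x,e,e,y)\to(y,x)\,.\]

We start with $p=0$ and the list $(g_1)=(0)$. Given the list $(g_1,\ldots,g_{i-1})$, we duplicate $g_{\alpha(i)}$ and move the copy to the end by exchanges. We do the same for $g_{\beta(i)}$, and we apply (3) to the two copies. This produces $(g_1,\ldots,g_i)$. In total, we perform $O(n^2)$ list operations, so we use $O(n^3)$ instructions and at most $m=O(n^2)$ positions. Finally, we copy $g_n$ to the right until it reaches position $m$.

The instructions depend only on $\alpha$ and $\beta$, and not on the values of the bits. In order to print them, it suffices to store $p$, $l$, and a bounded number of counters. Hence the reduction uses logarithmic space.
\end{proof}

\section{Rows as Gates}

We now realize the instructions by rows. In this section we disregard the columns, and we view a row as a finite set $R$ of integers. To {\em pass} a letter $x$ through $R$ means to output the smallest element $y>x$ of $R$, and then to replace $y$ by $x$ if $x\notin R$. If $x\in R$, the set is not changed. A word is passed through $R$ letter by letter, with the set being updated after each letter. A word is passed through a sequence of sets by using the output of each set as the input of the next one.

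We encode a string of $m$ bits by the strictly increasing word $u(b)$ of length $2m$ whose letters in positions $2j-1$ and $2j$ are
\begin{equation}\label{code}
30(j-1)+10\,b_j\qquad\mbox{and}\qquad 30(j-1)+20\,.
\end{equation}
For a word or a set $X$, we write $X+d$ for the result of adding $d$ to all its elements.

\begin{lem}\label{gates}
For every instruction $I$ there are sets $R_1,R_2,R_3,R_4$, each with at most $3m$ elements, such that passing $u(b)$ through them yields $u(I(b))+36$, for all $b$. Every letter output by $R_r$ belongs to the initial set $R_r$. Furthermore, the elements of the four sets have residues modulo $10$ in
\begin{equation}\label{res}
\{9,0,1\}\,,\qquad\{8,1,2\}\,,\qquad\{7\}\,,\qquad\{6\}\,,
\end{equation}
respectively.
\end{lem}
\begin{proof}
We divide the positions $1,\ldots,m$ into blocks. One block consists of the positions involved in $I$, and all the other blocks are singletons. We first treat each block by itself, subtracting $30(j-1)$ from all the numbers if the block starts in position $j$. For a block with $e\in\{1,2\}$ positions, let
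\[S_r:=\{9r,\;9r+10,\;\ldots,\;9r+30e-10\}\,,\qquad r=0,\ldots,4\,.\]
If a strictly increasing word with letters in $S_{r-1}$ is passed through $S_r$, then each letter is increased by $9$. Hence, for the blocks not involved in $I$, we can use $S_1,S_2,S_3,S_4$.

For $Z_j$, we use the sets $\{11,29\},S_2,S_3,S_4$. Both inputs $(0,20)$ and $(10,20)$ become $(11,29)$, then $(18,38)$, and finally $(36,56)$, as required.

For $O_j$, we use the sets
\[\{9,20,31,49,59\}\,,\qquad S_2\,,\qquad S_3\,,\qquad S_4\,.\]
The outputs of the first two are shown below; the last two add $18$ to each letter.
\[
\begin{array}{c|c|c|c}
b_jb_{j+1}&\mbox{input}&\mbox{first output}&\mbox{second output}\\ \hline
00&0,20,30,50&9,31,31,59&18,38,48,68\\
01&0,20,40,50&9,31,49,59&18,38,58,68\\
10&10,20,30,50&20,31,49,59&28,38,58,68\\
11&10,20,40,50&20,31,49,59&28,38,58,68
\end{array}
\]
After subtracting $18$, the last column encodes $00$, $01$, $11$, $11$.

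For $N_j$, we use the sets
\[\{9,10,21,31,49,59\}\,,\qquad\{21,32,58,68\}\,,\qquad\{37,47,67,77\}\,,\qquad S_4\,.\]
The inputs are the same as above, and the four outputs are the following.
\[
\begin{array}{c|c|c|c|c}
b_jb_{j+1}&\mbox{first}&\mbox{second}&\mbox{third}&\mbox{fourth}\\ \hline
00&9,21,31,59&21,32,58,68&37,47,67,77&46,56,76,86\\
01&9,21,49,59&21,32,58,68&37,47,67,77&46,56,76,86\\
10&21,21,31,59&32,32,32,68&37,47,47,77&46,56,66,86\\
11&21,21,49,59&32,32,58,68&37,47,67,77&46,56,76,86
\end{array}
\]
After subtracting $36$, the last column encodes $11$, $11$, $10$, $11$.

Now let $R_r$ be the union of the $r$th sets of all the blocks, translated back. It remains to check that the blocks do not interact. In the coordinates of a given block, its $r$th set lies in the interval $[9r,\,9r+30e-10]$, and the letters entering this set are at least $9r-9$. The elements belonging to earlier blocks are at most $9r-10$, and they can only decrease. The elements belonging to later blocks are greater than all those of the given block. Since each letter finds a greater element in its own block, the other blocks play no role. The remaining assertions are read off from the displayed sets and outputs.
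\end{proof}

\begin{rema}
The letters $20$ in (\ref{code}) act as relays. In the gate $O_j$, the first letter removes the entry $20$ from the row precisely when $b_j=1$. The relay then outputs $31$ in both cases, but it removes $31$ from the row only when $b_j=1$. In this way, the bit is communicated to the third letter, while it is still carried by the first one. This is where the rule for a letter already present in a row is essential.
\end{rema}

\section{The Complexity of the Shape}

In this section we assemble the sets above into a tableau. We place small entries at the beginning of the rows, so that the conditions on columns never interfere with the insertion.

\begin{prop}\label{univ}
Let $\Pi$ be a program with $L$ instructions on $m$ bits, and let $H:=4L+1$. One can construct in logarithmic space an increasing tableau $T$ with $H$ rows and, for each $b\in\{0,1\}^m$, a strictly increasing word $v(b)$ of length $2m$, with the following properties. Here $\varepsilon$ denotes the last bit of $\Pi(b)$.\\
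\indent{\rm (1)} The shape of $T\leftarrow v(b)$ is obtained from that of $T$ by adding $\varepsilon$ boxes to row $H$, and a new row with $2m-1$ boxes.\\
\indent{\rm (2)} No letter occurs more than twice in $\row(T)\,v(b)$.
\end{prop}
\begin{proof}
Let $R_0:=\{0,10,\ldots,30m-10\}$, which contains the letters of every $u(b)$. For $t=0,\ldots,L-1$, let $R_{4t+1},\ldots,R_{4t+4}$ be the sets given by Lemma \ref{gates} for instruction number $t+1$, translated by $36t$. Passing $u(b)$ through $R_1,\ldots,R_{4L}$ yields $u(\Pi(b))+36L$.

We define $R_H$ block by block, as in the proof of the Lemma, and we translate it by $36L$. We use the set $\{9,19,29\}$ for the positions $j<m$, and the set $\{9,20\}$ for position $m$. The first $2m-2$ letters pass through $R_H$, and they are increased by $9$. If $\varepsilon=0$, the last two letters are $0,20$ in the coordinates of the last block. The first one outputs $9$, while the second one equals the largest entry of the row, so its insertion stops with no change. If $\varepsilon=1$, the last two letters are $10,20$. The first one replaces and outputs $20$, so the second one is appended to the row. In both cases, the output of $R_H$ is a strictly increasing word of length $2m-1$.

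Next, we relabel the elements of the sets. By (\ref{res}), no integer belongs to three consecutive sets among $R_0,\ldots,R_H$. Indeed, $R_{4t+3}$ is disjoint from both of its neighbors, and $R_{4t}$ is disjoint from $R_{4t+2}$. Let $p_i:=3m(H+1-i)$ and $K:=p_1+\ldots+p_H$. We give the element $x$ of $R_i$ the label
\[K+1+(H+1)\,x+i'\,,\qquad\mbox{where}\quad i':=\begin{cases}i-1&\mbox{if $i\ge1$ and $x\in R_{i-1}$}\,,\\ i&\mbox{otherwise}\,.\end{cases}\]
The labelings of $R_{i-1}$ and $R_i$ agree on the intersection of these sets, and together they define a strictly increasing function on the union. The letters entering $R_i$ belong to the initial set $R_{i-1}$, so only elements of this union are compared in row $i$. Hence the relabeling does not affect the process described above. Furthermore, each label is used in at most two of the sets.

Let $v(b)$ be the word $u(b)$, relabeled as a word in $R_0$. In order to define $T$, we fill the diagram of $(p_1,\ldots,p_H)$ with $1,\ldots,K$, row by row; we call these entries the {\em padding}. We then append the labels of $R_i$ to row $i$, in increasing order. Since $|R_{i+1}|\le 3m=p_i-p_{i+1}$, each row after the first lies entirely under the padding of the previous row. Therefore, $T$ is an increasing tableau, and (2) holds.

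Now consider the insertion of $v(b)$ into $T$. All the letters involved are greater than $K$, so the padding never changes. Outside the first row, every box in which we attempt to place a letter lies directly under an entry of the padding. This includes the possible new box in row $H$, because $|R_H|=3m-1$; it also includes the new boxes in row $H+1$, because $2m-1\le p_H$. Hence a placement is refused only when the letter is already in the row. This means that the rows of $T$ behave like the sets $R_i$, and (1) follows.

Each entry of $T$ and $v(b)$ is given by an explicit formula involving integers of polynomial size and at most two instructions of $\Pi$. Thus, the construction uses logarithmic space.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
The following problems are $\cP$-complete.\\
\indent{\rm (1)} Given a word $w$ of length $n$, decide whether $|\lambda(w)|=n$.\\
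\indent{\rm (2)} Given $w,k,l$, decide whether $\lambda_k(w)\ge l$.\\
\indent{\rm (3)} Given $w,k,l$, decide whether $\lambda_1(w)+\ldots+\lambda_k(w)\ge l$.\\
They remain $\cP$-complete if no letter occurs more than twice in $w$, and $w$ is the row word of an increasing tableau followed by a strictly increasing word.
\end{thm}
\begin{proof}
The problems are solved in polynomial time by performing the insertion. Given a program $\Pi$, let $w:=\row(T)\,v(0,\ldots,0)$, in the notation of Proposition \ref{univ}. By (\ref{rowword}), we have $P(w)=T\leftarrow v(0,\ldots,0)$. Since $n=|T|+2m$, and row $H$ of $T$ has length $6m-1$, we obtain
\[|\lambda(w)|=n-1+\varepsilon\,,\qquad\lambda_H(w)=6m-1+\varepsilon\,,\qquad\lambda_1(w)+\ldots+\lambda_H(w)=|T|+\varepsilon\,.\]
The Theorem now follows from Lemma \ref{prog}.
\end{proof}

Let us state precisely what this implies for the extension of Greene's theorem. Recall that the maximum weight of a family of $k$ vertex-disjoint paths between two given sets of vertices in an acyclic graph can be expressed as the maximum weight of a perfect matching in a bipartite graph. Hence, for Schensted insertion, both constructions below exist.

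\begin{cor}\label{nogreene}
Let $G_k(w):=\lambda_1(w)+\ldots+\lambda_k(w)$.\\
\indent{\rm (1)} Assume that one can construct in $\NC$, from $w$ and $k$, a square matrix over ${\mathbb Z}[z]$ whose determinant has degree $G_k(w)$, the entries being given by their lists of coefficients. Then $\cP=\NC$.\\
\indent{\rm (2)} Assume that one can construct in $\NC$, from $w$ and $k$, a bipartite graph with integer weights written in unary, in which the maximum weight of a perfect matching is $G_k(w)$. Then $\cP\subseteq\RNC$.
\end{cor}
\begin{proof}
The determinant in (1) can be computed in $\NC$ \cite{bcp}, and an optimal matching in (2) can be found in $\RNC$ \cite{mvv}. Now apply Theorem \ref{main} (3).
\end{proof}

\begin{rem}
(1) Each letter adds at most one box. Thus, problem (1) in Theorem \ref{main} asks whether the set-valued recording tableau of $w$ defined in \cite{bksty} is an ordinary standard tableau.\\
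\indent(2) By Corollary \ref{fixed}, the index $k$ in problems (2) and (3) cannot be bounded, unless $\cP=\NL$.
\end{rem}

\section{Jeu de Taquin and Promotion}

We conclude by transferring Theorem \ref{main} to two related algorithms. Let us recall the {\em $K$-slide} of an increasing tableau of shape $\nu/\mu$ into a corner of $\mu$ \cite{ty09}. We place a bullet in that corner, and we consider the values $x=1,2,\ldots$ in turn. For each $x$, we simultaneously replace every bullet adjacent to an $x$ by $x$, and every $x$ adjacent to a bullet by a bullet. At the end, the boxes containing bullets are removed. A standard tableau $U$ of shape $\mu$ determines a {\em $K$-rectification}, in which we slide into the boxes of $U$ in decreasing order of their entries.

Let $\delta_n:=(n,n-1,\ldots,1)$. Given a word $w$ of length $n$, let $S(w)$ be the tableau of shape $\delta_n/\delta_{n-1}$ with $w_j$ in box $(n+1-j,j)$. Let $U_n$ be the standard tableau of shape $\delta_{n-1}$ which is filled row by row. We need the following result.

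\begin{thm}\label{ty}\cite{ty11}
The $K$-rectification of $S(w)$ determined by $U_n$ is $P(w)$.
\end{thm}

By combining it with Theorem \ref{main} (2), we obtain our first application.

\begin{cor}
Given a skew increasing tableau, a standard tableau filling its inner shape, and a box, it is $\cP$-complete to decide whether the box belongs to the corresponding $K$-rectification.
\end{cor}

Now let $X$ be an increasing tableau of straight shape with entries at most $q$. Its {\em $K$-promotion} $\partial X$ \cite{pech} is obtained by deleting the entry $1$ (if any), performing a $K$-slide into its box, filling the vacated boxes with $q+1$, and subtracting $1$ from all the entries. For rectangular shapes, this operation corresponds to a toggle action on plane partitions in a box \cite{dps}.

\begin{cor}
Given an increasing tableau $X$ of square shape, a box, and integers $q,t,a$ in unary, it is $\cP$-complete to decide whether the entry of $\partial^tX$ in the given box is at most $a$.
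\end{cor}
\begin{proof}
The problem is clearly in $\cP$. Consider a word $w$ of length $n$ with largest letter $a$. We can assume that $a\le n$, because insertion depends only on the relative order of the letters. Let $t:=|\delta_{n-1}|$, and let $A$ be the standardization of the semistandard tableau of shape $\delta_{n-1}$ with entry $i+j-1$ in box $(i,j)$. Thus, $A$ numbers the boxes along successive antidiagonals, each from left to right.

Recall that evacuation commutes with standardization, and that it reverses the content of a semistandard tableau. The only semistandard tableau with shape and content $\delta_{n-1}$ has all the entries in row $i$ equal to $i$. Therefore, the evacuation of $A$ is $U_n$. In other words, if we repeatedly delete the smallest entry of $A$ and slide into its box, then the boxes are vacated in decreasing order of their entries in $U_n$.

Let $X$ be the $n\times n$ tableau consisting of $A$, of $S(w)$ with $t$ added to its entries, and of the numbers $t+a+1,\ldots,q$ placed row by row in the remaining boxes. In each of the first $t$ promotions, the bullet first moves through what remains of $A$, by an ordinary slide. It then performs a $K$-slide of the entries coming from $S(w)$ into the box just vacated. The larger entries have no effect on these two steps. By Theorem \ref{ty}, the entries at most $a$ in $\partial^tX$ form the tableau $P(w)$. Hence, for $k,l\le n$, the entry in box $(k,l)$ is at most $a$ if and only if $\lambda_k(w)\ge l$. The result follows from Theorem \ref{main} (2).
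\end{proof}

\begin{rema}
Our results concern the algorithms themselves, and not the $K$-Knuth equivalence of \cite{bs}. The shape $\lambda(w)$ is not an invariant of this equivalence, as the last two tableaux in Example \ref{ex} show. We do not determine the complexity of deciding $K$-Knuth equivalence, for which an algorithm is given in \cite{gaetz}.
\end{rema}

\end{document}
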